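# Compactness of convex hulls under a lower curvature bound and in Euclidean buildings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gromov asked whether the closed convex hull of a compact subset of a complete CAT(0) space is compact. Goodwin recently found a counterexample, and Petrunin had suggested that one might exist even with pinched negative curvature. We show that no counterexample has curvature bounded below. We also answer Gromov's question affirmatively for all Euclidean buildings, discrete or not, and for all piecewise Euclidean CAT(0) complexes with finitely many shapes. No local compactness is assumed.

## 1. Introduction

A complete CAT(0) space has **property (CH)** if the closed convex hull of every compact subset is compact. The question whether this always holds goes back to Gromov [Gr, 6.B₁(f)].

### Previous results

Property (CH) is elementary for proper spaces. It also holds whenever every finite set lies in a compact convex set [Du, Lemma 2.18], as in Hilbert spaces, trees and finite-dimensional cube complexes. Duchesne proved it for Hilbertian symmetric spaces with nonpositive curvature operator, using their classification and confirming a statement of Jost [Du, §2.5].

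Basso, Krifka and Soultanis [BKS] gave a counterexample among spaces with a conical bicombing. In September 2026, Goodwin [Go] gave a CAT(0) counterexample, and Goodwin and Lytchak [Ly] showed that three points suffice. Lytchak's space is two-dimensional and geodesically complete. It is glued from Euclidean sectors whose angles tend to zero.

These examples have branching geodesics, so they have no lower curvature bound. They leave open the second half of Petrunin's prediction [Pe, §12]:

> "I believe in a counterexample, perhaps even with negatively pinched curvature (in the sense of Alexandrov)."

Goodwin [Go, §1] asks more generally what additional structure makes convex hulls behave as they do in linear spaces.

### New results

For a nonempty set $A$, put $A_0=A$ and let $A_{n+1}$ be the union of all segments with endpoints in $A_n$. Then $\operatorname{conv}A=\bigcup_n A_n$.

**Theorem A.** *Let $X$ be a complete CAT(0) space with curvature $\ge-\kappa$ in the sense of Alexandrov, where $\kappa\geq 0$. Then $X$ has property (CH). More precisely, if $A\subset X$ has diameter $D<\infty$ and $n\geq1$, then*
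$$
\sup_{x\in\operatorname{conv}A}d(x,A_n)\le 100\,D\,(1+\kappa D^2)^{3/4}\,n^{-1/4}.
$$

Thus there is no pinched counterexample. The space may be infinite-dimensional, and its geodesics need not extend. The curvature bound is used only on $\operatorname{conv}A$.

Each point of $A_n$ is generated by at most $2^n$ points of $A$. So the estimate is also a dimension-free approximate Carathéodory theorem for Hadamard manifolds.

**Theorem B.** *Every Euclidean building $Q$, in the sense of Kleiner and Leeb, has property (CH). There are numbers $\varepsilon_n\to0$, depending only on the spherical Coxeter complex of $Q$, such that every bounded $A\subset Q$ satisfies*
$$
\sup_{x\in\operatorname{conv}A}d(x,A_n)\le\varepsilon_n\operatorname{diam}A .
$$
*Moreover, $X\times Q$ has property (CH) for every $X$ as in Theorem A.*

This includes nondiscrete buildings, such as the asymptotic cones of symmetric spaces of noncompact type.

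**Theorem C.** *Every CAT(0) piecewise Euclidean polyhedral complex with finitely many isometry types of cells has property (CH).*

The complex need not be locally finite.

### Method

We use the strategy of Balser [Ba], who constructed convex subsets of $A_2$-buildings with prescribed boundary at infinity. He takes a union of convex pieces and verifies its convexity only at one small scale [Ba, §4]. In a building, the local verification rests on the gap between the extremal slope of a Busemann function and its other possible slopes [Ba, §5].

Lemma 2 below is a version of the first idea for functions, and Lemma 6 uses the second. With them we show that almost convex Lipschitz functions are close to convex functions, a statement of Hyers–Ulam type. The three theorems follow by applying this to an average of the functions $d(\cdot,A_k)$.

## 2. Almost convex functions

From now on CAT(0) spaces need not be complete, and convex sets are nonempty. Write $[x,y]_\theta$ for the point at fraction $\theta$ of the segment from $x$ to $y$. We use the standard inequalities (see [BH, II.1–2])
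$$
d(z,[x,y]_\theta)^2\le(1-\theta)d(z,x)^2+\theta d(z,y)^2-\theta(1-\theta)d(x,y)^2, \tag{1}
$$
$$
d([x,y]_\theta,[x',y']_\theta)\le(1-\theta)d(x,x')+\theta d(y,y'), \tag{2}
$$
$$
d(x,q)^2+d(p,z)^2\le d(x,p)^2+d(p,q)^2+d(q,z)^2+d(z,x)^2. \tag{3}
$$
For (3), let $m$ be the midpoint of $[x,q]$ and apply (1) to the right side of $d(p,z)^2\le2d(p,m)^2+2d(z,m)^2$. Since balls are convex, $\operatorname{diam}\operatorname{conv}A=\operatorname{diam}A$.

A function $u$ on a convex set is **$\delta$-convex** if, for all $x,y$ and $\theta\in[0,1]$,
$$
u([x,y]_\theta)\le(1-\theta)u(x)+\theta u(y)+\delta .
$$

**Definition.** A class $\mathcal X$ of CAT(0) spaces is **stable** if for every $\varepsilon>0$ there is $\delta>0$ with the following property. Let $C$ be a convex subset, of diameter at most $1$, of a member of $\mathcal X$. Let $u:C\to\mathbb R$ be 1-Lipschitz and $\delta$-convex. Then there is a convex $G:C\to\mathbb R$ with $u-\varepsilon\le G\le u$.

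It suffices to find a convex $G$ such that $u-G$ has oscillation at most $\varepsilon$. We may also take $G$ to be 1-Lipschitz, by replacing it with $\inf_{y\in C}(G(y)+d(\cdot,y))$, which is convex by (2). A finite union of stable classes is stable.

**Lemma 1.** *Let $\operatorname{diam}A\le1$, $C=\operatorname{conv}A$ and $a_n=\sup_Cd(\cdot,A_n)$. For $n\ge1$, the function*
$$
u=\frac1n\sum_{k=n}^{2n-1}d(\cdot,A_k)
$$
*is 1-Lipschitz and $(a_n/n)$-convex on $C$. If a convex $G$ satisfies $u-\varepsilon\le G\le u$ on $C$, then $a_{2n}\le\varepsilon$.*

*Consequently, $a_n\to0$ uniformly over all such sets $A$ in members of a stable class. If such an $A$ is compact, then $C$ is totally bounded.*

*Proof.* By (2),
$$
d([x,y]_\theta,A_{k+1})\le(1-\theta)d(x,A_k)+\theta d(y,A_k).
$$
Average over $n\le k<2n$. The average of the left sides is at least $u([x,y]_\theta)-a_n/n$, which proves the first assertion.

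Since $u=0$ on $A$, we have $G\le0$ on $A$, and hence on $C$. Therefore $d(\cdot,A_{2n})\le u\le\varepsilon$ on $C$.

The sequence $(a_n)$ is nonincreasing and bounded by $1$, so stability gives the uniform convergence. Finally, if $A$ is compact, then so is each $A_n$, because $(x,y,\theta)\mapsto[x,y]_\theta$ is continuous. ∎

The next lemma is our local-to-global principle. Its use of overlapping local functions also resembles Richberg's gluing of plurisubharmonic functions. Open sets and boundaries are taken relative to $C$.

**Lemma 2 (patching).** *Let $C$ be convex, let $w:C\to\mathbb R$ be $L$-Lipschitz, and let $a>0$. Suppose that each $x\in C$ has an open neighbourhood $U_x$ and an $L$-Lipschitz function $g_x:C\to\mathbb R$ such that*

1. *$g_x$ is convex along every segment contained in $U_x$;*
2. *$g_x(x)\ge w(x)-a$;*
3. *$g_x\le w$ on $U_x$, and $g_x\le w-2a$ on $\partial U_x$.*

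*Then there is a convex $G$ on $C$ with $w-a\le G\le w$.*

*Proof.* Put $G(z)=\sup\{g_x(z):x\in C,\ z\in U_x\}$. Then $w-a\le G\le w$. The supremum is unchanged if we keep only those $x$ with $g_x(z)\ge w(z)-a$.

Let $z=[z_0,z_1]_\theta$ with $d(z_0,z_1)<a/(2L)$, and take such an $x$. Then $g_x-w>-2a$ on $[z_0,z_1]$. This segment meets $U_x$ and misses $\partial U_x$, so it lies in $U_x$. Hence
$$
g_x(z)\le(1-\theta)g_x(z_0)+\theta g_x(z_1)\le(1-\theta)G(z_0)+\theta G(z_1).
$$
Taking the supremum shows that $G$ is convex on all short segments. It is therefore convex. ∎

We regularize with the Moreau envelope, whose use in CAT(0) spaces goes back to Jost and Mayer. Let $u$ be 1-Lipschitz and $\delta$-convex on $C$, with $\delta>0$. For $t>0$ put
$$
u_t(x)=\inf_{y\in C}\Big(u(y)+\frac{d(x,y)^2}{2t}\Big).
$$
Call $p\in C$ a **near-minimizer for $x$** if it attains this infimum to within $\delta$.

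**Lemma 3.** *The function $u_t$ is 1-Lipschitz and $\delta$-convex, and $u-t/2\le u_t\le u$. If $p$ is a near-minimizer for $x$, then for all $q\in C$ and $\sigma\in(0,1]$,*
$$
u(q)\ge u(p)+\frac{d(x,p)^2+(1-\sigma)d(p,q)^2-d(x,q)^2}{2t}-\frac{2\delta}{\sigma}. \tag{4}
$$
*If moreover $q$ is a near-minimizer for $z$, then*
$$
d(p,q)^2\le2d(x,z)^2+64t\delta. \tag{5}
$$

*Proof.* The bounds on $u_t$ follow from $r^2/(2t)-r\ge-t/2$, and $\delta$-convexity follows from (2).

Given $x,x',y$, choose $y'\in[x',y]$ with $d(x',y')=\min\{d(x,y),d(x',y)\}$. Then $d(y,y')\le d(x,x')$. Using $y'$ as a competitor for $x'$ and taking the infimum over $y$ gives $u_t(x')\le u_t(x)+d(x,x')$.

Comparing $p$ with $[p,q]_\sigma$ and using (1), we get
$$
\begin{aligned}
u(p)+\frac{d(x,p)^2}{2t}-\delta\le{}&(1-\sigma)u(p)+\sigma u(q)+\delta\\
&+\frac{(1-\sigma)d(x,p)^2+\sigma d(x,q)^2-\sigma(1-\sigma)d(p,q)^2}{2t}.
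\end{aligned}
$$
This rearranges to (4).

Add (4) to the same inequality with $(x,p)$ and $(z,q)$ interchanged, and apply (3). The result is
$$
(1-2\sigma)d(p,q)^2\le d(x,z)^2+8t\delta/\sigma .
$$
Taking $\sigma=1/4$ gives (5). ∎

## 3. Spaces with a lower curvature bound

An inequality for $g''$ will mean the corresponding distributional inequality along unit-speed segments. For example, (1) says that $(d(x,\cdot)^2)''\ge2$.

Let $\mathcal Z_\kappa$ be the class of CAT(0) spaces in which, for all $x$ and $r$,
$$
(d(x,\cdot)^2)''\le2+\tfrac23\kappa r^2\quad\text{on }\bar B(x,r). \tag{6}
$$
This class is closed under passing to convex subsets and under taking products with $\mathbb R$.

It contains the spaces of Theorem A. Indeed, triangle comparison with the plane of curvature $-\kappa$ (see [AKP]) gives the upper bound $2\sqrt\kappa\,r\coth(\sqrt\kappa\,r)$, read as $2$ if $\kappa=0$, and $s\coth s\le1+s^2/3$. We use the lower curvature bound only through (6).

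**Proposition 4.** *The class $\mathcal Z_\kappa$ is stable. For any $\delta>0$, the approximation holds with $\varepsilon=26(1+\kappa)^{3/5}\delta^{1/5}$.*

*Proof.* Let $C$ and $u$ be as in the definition of stability. Put $\Lambda=1+\kappa$ and $\alpha=\Lambda^{3/5}\delta^{1/5}$. If $\alpha\ge1/26$, a constant $G$ works. Otherwise put
$$
t=\alpha/\Lambda,\qquad \sigma=\sqrt{\delta/t},\qquad a=5\sqrt{\delta t}.
$$
Then $t\le1$, $\kappa t^2\le1$, and $\delta/t\le\alpha^4\le1/32$.

For each $x\in C$, choose a near-minimizer $p$ and define
$$
\ell_x(z)=u(p)+\frac{d(p,z)^2-d(x,z)^2}{2t}.
$$
Clearly $\ell_x(x)\ge u_t(x)$.

Suppose $d(x,z)\le t$, and let $q$ be a near-minimizer for $z$. By (5), $d(p,q)^2\le4t^2$. Using (4) and then (3), we obtain
$$
\begin{aligned}
u_t(z)&\ge u(q)+\frac{d(z,q)^2}{2t}-\delta\\
&\ge u(p)+\frac{d(x,p)^2+d(p,q)^2+d(q,z)^2-d(x,q)^2}{2t}-2\sigma t-\frac{2\delta}\sigma-\delta\\
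&\ge\ell_x(z)-a .
\end{aligned} \tag{7}
$$
By (1) and (6), $\ell_x''\ge-\kappa t/3$ on $\bar B(x,t)$.

Fix $o\in C$, and put $\lambda=2a/t^2$ and $\mu=\kappa t/6+2\lambda$. Define
$$
U_x=C\cap B(x,t),\qquad w=u_t+\mu\,d(o,\cdot)^2,
$$
$$
g_x=\ell_x-a-\lambda\,d(x,\cdot)^2+\mu\,d(o,\cdot)^2 .
$$
On $U_x$ we have $g_x''\ge-\kappa t/3-4\lambda+2\mu=0$. Also $g_x(x)\ge w(x)-a$. Condition 3 of Lemma 2 follows from (7) and $\lambda t^2=2a$. The functions have a common Lipschitz constant because $C$ is bounded.

Lemma 2 gives a convex $G$ with $u-t/2-a\le G\le u+\mu$. The oscillation of $u-G$ is at most
$$
\frac t2+\frac{\kappa t}6+a+\frac{4a}{t^2}\le\frac{\Lambda t}2+25\,\delta^{1/2}t^{-3/2}=\frac\alpha2+25\alpha\le 26\alpha.\qquad∎
$$

**Proof of Theorem A.** The case $D=0$ is trivial. Otherwise rescale so that $A$ has diameter $1$. This replaces $\kappa$ by $\kappa D^2$, so put $\Lambda=1+\kappa D^2$. Lemma 1 and Proposition 4 give
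$$
a_{2n}\le26\Lambda^{3/5}(a_n/n)^{1/5},
$$
which is also trivially true if $a_n=0$.

We have $a_1\le1$ and $26\cdot2^{1/4}<81^{4/5}$. By induction, $a_n\le81\Lambda^{3/4}n^{-1/4}$ whenever $n$ is a power of $2$. Monotonicity and $81\cdot2^{1/4}<100$ give the stated estimate for all $n$.

If $A$ is compact, its hull is totally bounded by Lemma 1. Since $X$ is complete, the closed hull is compact. ∎

## 4. An induction principle

At a branch point (6) fails. In buildings and complexes we use a different feature: nearby geodesics pass through a common convex set that splits off an extra Euclidean factor. We also need a substitute for the cutoff functions $d(x,\cdot)^2$ used above.

**Definition.** A class $\mathcal X$ is **localizable** if for every $\rho>0$ there is $M\ge1$ with the following property. For each convex set $C$ of diameter at most $1$ in a member of $\mathcal X$, there are a function $f:C\to[0,M]$, relatively open sets $U_x\subset C$, and functions $b_x:C\to[0,\infty)$, for $x\in C$, such that

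- $x\in U_x\subset\bar B(x,\rho)$;
- $b_x(x)=0$, and $b_x\ge1$ on $\partial U_x$;
- $f-b_x$ is convex along segments in $U_x$;
- $f$ and all the $b_x$ have a common Lipschitz constant.

In a product $Z\times Q$, write $x_Z$ for the first component of $x$, and $d_Z,d_Q$ for the distances between components.

**Proposition 5.** *Fix $\kappa$ and a stable class $\mathcal Y$. Let $\mathcal X$ be a localizable class, each member $X$ of which is given as a convex subset of a product $Z\times Q$, with $Z\in\mathcal Z_\kappa$ and $Q$ CAT(0). Assume:*

> $(*)$ *For each $s>0$ there is $\rho>0$ such that the following holds. Let $X\in\mathcal X$ and $x,p\in X$ with $d_Q(x,p)\ge s$. Then there are $\theta\in[1/3,2/3]$ and a convex $Y\subset X$, isometric to a convex subset of a member of $\mathcal Y$, such that $[x',p']_\theta\in Y$ for all $x',p'\in X$ with $d(x,x')\le\rho$ and $d(p,p')\le\rho$.*

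*Then $\mathcal X$ is stable.*

*Proof.* Fix $\varepsilon\in(0,1)$, and put $t=\varepsilon$ and $s=\varepsilon^2$. Take $\rho$ from $(*)$, and take $M$ from localizability at radius $\rho/2$. Put $\eta=\varepsilon/M$. Choose
$$
0<\delta\le\min\{\varepsilon^3/4,\ \rho^2/128,\ \eta/2\}
$$
so small that stability applies in $\mathcal Z_\kappa$ with error $t\varepsilon$, and in $\mathcal Y$ with error $\eta/2$.

Let $C\subset X\in\mathcal X$ be convex with diameter at most $1$. Let $u$ be 1-Lipschitz and $\delta$-convex on $C$. Put $v=u_t$, and choose a near-minimizer $p_x$ for each $x\in C$.

*Step 1: one convex function handles all $x$ with $d_Q(x,p_x)<s$.* On the convex projection $C_Z$ of $C$, define
$$
\bar u(e)=\inf_{q\in C}\Big(u(q)+\frac{d(e,q_Z)^2}{2t}\Big).
$$
This function is $\delta$-convex and $(1/t)$-Lipschitz, and $\bar u(x_Z)\le v(x)$. Applying Proposition 4 to $t\bar u$, we find a convex $(1/t)$-Lipschitz $H_0$ with $\bar u-\varepsilon\le H_0\le\bar u$.

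Suppose that $p=p_x$ satisfies $d_Q(x,p)<s$. For every $q\in C$,
$$
(1-s)d(p,q)^2-d_Q(x,q)^2\ge d_Q(p,q)^2-d_Q(x,q)^2-s\ge-3s.
$$
Hence (4), with $\sigma=s$, gives
$$
\bar u(x_Z)\ge v(x)-\frac{3s}{2t}-\frac{2\delta}s\ge v(x)-2\varepsilon .
$$
Put $H(x)=H_0(x_Z)+3\varepsilon$ and $v^*=\max\{v,H\}$. Then $H$ is convex and $v\le v^*\le v+3\varepsilon$. Moreover, $v^*(x)=H(x)$ whenever $d_Q(x,p_x)<s$.

*Step 2: local convex minorants.* We claim that each $x\in C$ admits a convex $(3/t)$-Lipschitz function $\ell_x$ on $C$ with
$$
\ell_x(x)\ge v^*(x)-\eta,\qquad \ell_x\le v^*\ \text{ on }C\cap\bar B(x,\rho/2). \tag{8}
$$
If $v^*(x)=H(x)$, take $\ell_x=H$.

Otherwise $v^*(x)=v(x)$ and $d_Q(x,p_x)\ge s$. Apply $(*)$ to $x,p_x$ to obtain $\theta$ and $Y$. The set $C'=C\cap Y$ is nonempty and convex. The envelope $u_{(1-\theta)t}$, formed on $C$, restricts to a 1-Lipschitz $\delta$-convex function on $C'$. By stability of $\mathcal Y$, there is a convex $G'$ on $C'$ with
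$$
u_{(1-\theta)t}-\eta/2\le G'\le u_{(1-\theta)t}.
$$
For $z\in C$, define
$$
\ell(z)=\inf_{m\in C'}\Big(G'(m)+\frac{d(z,m)^2}{2\theta t}\Big).
$$
This function is $(3/t)$-Lipschitz, and it is convex by (2). The inequality
$$
d(z,q)^2\le\frac{d(z,m)^2}{\theta}+\frac{d(m,q)^2}{1-\theta} \tag{9}
$$
shows that $\ell\ge v-\eta/2$ everywhere.

Now let $d(x,z)\le\rho/2$. By (5), $d(p_x,p_z)\le\rho$, so $m=[z,p_z]_\theta$ lies in $C'$. For this $m$ and $q=p_z$, equality holds in (9). Hence
$$
\ell(z)\le u(p_z)+\frac{d(z,p_z)^2}{2t}\le v(z)+\delta .
$$
Thus $\ell_x=\ell-\delta$ satisfies (8).

*Step 3: patching.* Take $f,b_x,U_x$ from localizability at radius $\rho/2$. By (8), Lemma 2 applies with
$$
a=\eta,\qquad w=v^*+2\eta f,\qquad g_x=\ell_x+2\eta(f-b_x).
$$
It gives a convex $G$ with $u-\tfrac32\varepsilon\le G\le u+5\varepsilon$. Since $\varepsilon$ was arbitrary, $\mathcal X$ is stable. ∎

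## 5. Euclidean buildings

Let $Q$ be a Euclidean building in the sense of [KL, §4.1]. In particular, $Q$ is a complete CAT(0) space. Its apartments are modelled on a Euclidean vector space $V$ of dimension $N$, with finite Weyl group $W$ and closed fundamental chamber $V^+$. We use the following standard facts from [KL, §4]; for (B4), see also [Pa, §1].

**(B1)** Every segment $[x,y]$ lies in an apartment and has a well-defined vector length $\vec d(x,y)\in V^+$. One has
$$|\vec d(x,y)-\vec d(x',y')|\le d(x,x')+d(y,y').$$

**(B2)** Each space of directions $\Sigma_mQ$ is a spherical building with Weyl group $W$. Apartments through $m$ give apartments of $\Sigma_mQ$. The initial direction of a segment or ray has the same type as that segment or ray.

**(B3)** If $W$ fixes a nonzero vector, then $Q=\mathbb R\times Q'$ for a building $Q'$ of dimension $N-1$. Likewise, the union of all lines joining two antipodal vertices at infinity is convex and splits as $\mathbb R\times Q'$. In both cases the Weyl group of $Q'$ can be taken to be a subgroup of $W$.

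**(B4)** Given a chamber $\mathfrak c$ at infinity, every nontrivial segment has a nontrivial initial subsegment in an apartment whose boundary contains $\mathfrak c$. By compactness, every segment is a finite union of subsegments in such apartments.

In the next two lemmas, assume that $N\ge1$ and that $W$ fixes no nonzero vector. Then $V^+$ is the cone spanned by a basis of unit vectors $\omega_1,\dots,\omega_N$.

The first lemma uses Balser's slope-gap argument. It is closely related to the stability of diamonds in [KLP].

**Lemma 6.** *For each $s>0$ there is $\rho>0$, depending only on $s$ and $(V,W)$, with the following property. If $x,p\in Q$ and $d(x,p)\ge s$, there are antipodal vertices $\xi^\pm$ at infinity such that the midpoint of $[x',p']$ lies on a line from $\xi^-$ to $\xi^+$ whenever $d(x,x')\le\rho$ and $d(p,p')\le\rho$.*

*Proof.* Put
$$
\gamma=\min\{1-\langle\omega_i,\omega\rangle:1\le i\le N,\ \omega\in W\omega_i\setminus\{\omega_i\}\}>0,\qquad\rho=\frac{\gamma s}{20N}.
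$$
Write $v=\vec d(x,p)=\sum_jv_j\omega_j$ with all $v_j\ge0$, and choose $i$ with $v_i\ge s/N$.

Recall that $\langle a,wb\rangle\le\langle a,b\rangle$ for $a,b\in V^+$ and $w\in W$. Hence
$$
\langle v,\omega_i-\omega\rangle\ge\gamma v_i\ge20\rho\qquad(\omega\in W\omega_i\setminus\{\omega_i\}).
$$
Let $v'=\vec d(x',p')$. By (B1), $|v-v'|\le2\rho$, so
$$
\langle v',\omega_i-\omega\rangle\ge16\rho\qquad(\omega\in W\omega_i\setminus\{\omega_i\}). \tag{10}
$$
In particular, the $\omega_i$-coefficient of $v'$ is positive. Otherwise the reflection in the wall spanned by the other $\omega_j$ would fix $v'$ and move $\omega_i$, contradicting (10).

Choose an apartment containing $x,p$, with a chart in which $p-x=v$. Let $\xi^\pm$ be its ideal points in the directions $\pm\omega_i$. Let $\beta$ be a Busemann function of $\xi^+$, and put $\varphi(\tau)=\beta([x',p']_\tau)$.

The function $\varphi$ is convex. By first variation and (B2), each of its right derivatives has the form $-\langle v',\omega\rangle$ with $\omega\in W\omega_i$. If $\omega\ne\omega_i$ at $\tau=1/2$, then convexity and (10) give
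$$
\varphi(1)-\varphi(0)\ge-\langle v',\omega_i\rangle+8\rho\ge-\langle v,\omega_i\rangle+6\rho.
$$
But $\beta$ is 1-Lipschitz, so
$$
\varphi(1)-\varphi(0)\le\beta(p)-\beta(x)+2\rho=-\langle v,\omega_i\rangle+2\rho.
$$
This is a contradiction. Therefore the midpoint $m$ of $[x',p']$ satisfies
$$
|v'|\cos\angle_m(p',\xi^+)=\langle v',\omega_i\rangle. \tag{11}
$$

Choose an apartment containing $x',p'$, with a chart in which $p'-x'=v'$. Let $\zeta^\pm\in\Sigma_mQ$ be its antipodal directions $\pm\omega_i$ at $m$. Since the $\omega_i$-coefficient of $v'$ is positive, $\zeta^+$ is a vertex of the smallest simplex containing $\overrightarrow{mp'}$.

An apartment of $\Sigma_mQ$ containing $\overrightarrow{mp'}$ and $\overrightarrow{m\xi^+}$ therefore also contains $\zeta^+$. By (10), it has exactly one point of type $\omega_i$ at the angle from $\overrightarrow{mp'}$ specified by (11). Thus $\overrightarrow{m\xi^+}=\zeta^+$.

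The same argument for the reversed segments, with $-V^+$ as fundamental chamber, gives $\overrightarrow{m\xi^-}=\zeta^-$. The rays from $m$ to $\xi^+$ and $\xi^-$ meet at angle $\pi$, so their union is a line. ∎

**Lemma 7.** *For fixed $\kappa$ and $(V,W)$, the class of all products $Z\times Q$ with $Z\in\mathcal Z_\kappa$ is localizable.*

*Proof.* Fix a chamber $\mathfrak c$ at infinity of $Q$. Let $\beta_1,\dots,\beta_N$ be Busemann functions of its vertices, numbered by type. We first prove the following claim, whose underlying sector argument is familiar from [LS].

*Claim.* There is $c=c(V,W)$ such that any piecewise geodesic path in $Q$ that starts at $x$ and satisfies $\sum_i(\beta_i-\beta_i(x))^2\le r^2$ throughout lies in $\bar B(x,cr)$.

Define $h:Q\to V$ by $\langle h(z),\omega_i\rangle=-\beta_i(z)$. Along the path, $|h-h(x)|\le c_1r$, where $c_1$ depends only on $(V,W)$. On each apartment whose boundary contains $\mathfrak c$, the map $h$ is an isometry onto $V$. It maps the sector $S(z)$ from $z$ to $\mathfrak c$ isometrically onto $h(z)+V^+$.

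Choose $v_0\in V$ with $\bar B(v_0,c_1)\subset V^+$. For each $z$ on the path, there is then a unique $y(z)\in S(z)$ with $h(y(z))=h(x)+rv_0$. It satisfies
$$d(z,y(z))\le(|v_0|+c_1)r.$$
Suppose two points $z,z'$ of the path lie in one apartment whose boundary contains $\mathfrak c$. That apartment contains both sectors, and $h$ is injective on it, so $y(z)=y(z')$. By (B4), $y(z)$ is constant along the path. The claim follows with $c=2(|v_0|+c_1)$.

Now let $C\subset Z\times Q$ be convex with diameter at most $1$. Fix $o\in C$, regard each $\beta_i$ as a function on $C$, and put $m_i=\inf_C\beta_i$. Given $\rho>0$, put $r=\rho/(1+c)$ and define
$$
f=r^{-2}\Big((1+\kappa)\,d_Z(o,\cdot)^2+\sum_i(\beta_i-m_i)^2\Big),
$$
$$
b_x=r^{-2}\Big(d_Z(x,\cdot)^2+\sum_i(\beta_i-\beta_i(x))^2\Big).
$$
These functions have a common Lipschitz constant, and $0\le f\le(1+\kappa+N)/r^2$.

The function $f-b_x$ is convex on $C$. Its $Z$-part is convex by (1) and (6). Its remaining part is a constant plus $2r^{-2}\sum_i(\beta_i(x)-m_i)\beta_i$, a nonnegative combination of convex functions.

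Let $U_x$ be the component of $\{b_x<1\}$ containing $x$. Since balls in $C$ are convex, $U_x$ is open and is connected by piecewise geodesic paths, and $b_x=1$ on $\partial U_x$. Applying the claim to the projections of these paths gives $U_x\subset\bar B(x,(1+c)r)=\bar B(x,\rho)$. ∎

**Proof of Theorem B.** We show by induction on $N$ that, for fixed $\kappa$ and $(V,W)$, the class of products $Z\times Q$ with $Z\in\mathcal Z_\kappa$ is stable.

For $N=0$, this is Proposition 4. If $W$ fixes a nonzero vector, write $Z\times Q=(Z\times\mathbb R)\times Q'$ and apply the induction hypothesis.

Otherwise the class is localizable by Lemma 7. Lemma 6 and (B3) verify $(*)$, with $\theta=1/2$ and
$$
Y\cong(Z\times\mathbb R)\times Q',\qquad\dim Q'=N-1.
$$
Only finitely many Coxeter complexes occur for $Q'$, so these spaces form a stable class by induction. Proposition 5 completes the induction step.

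Rescaling a building does not change $(V,W)$, and rescaling $Z$ only changes $\kappa$. All assertions now follow from Lemma 1 and completeness. ∎

## 6. Complexes with finitely many shapes

Let $P$ be as in Theorem C, and assume it is not a point. After subdivision we may assume that it is simplicial. We recall the following facts from [BH, I.7].

The space $P$ is complete. For $y\in P$, let $e(y)$ be the infimum, over simplices $S\ni y$ of positive dimension, of the distance in $S$ from $y$ to the faces not containing $y$. Then $e(y)>0$, and $B(y,e(y))$ meets only simplices that contain $y$.

If $y$ lies in the relative interior of a $j$-simplex $\tau$, then $B(y,e(y)/2)$ is isometric to a ball about the tip of the cone $\mathbb R^j\times Q$. Here $Q$ is the CAT(0) Euclidean cone over the link of $\tau$, and $\tau$ corresponds to the *axis* $\mathbb R^j\times\{\text{tip}\}$.

Call $B(y,r)$ **admissible of index $j$** if $y$ is such a point and $0<r\le e(y)/4$.

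**Lemma 8.** *For every $s>0$ there is $r_0>0$ such that each $z\in P$ lies in $B(y,r/2)$ for some admissible ball $B(y,r)$ with $r_0\le r\le s$.*

*Proof.* Fix a model simplex $S$ and a point $a\in S$. Let $y$ range over the images of $a$ under all isometric identifications of $S$ with simplices of $P$.

The position of $y$ in any simplex containing it is determined by an isometry between faces of model simplices. There are only finitely many such isometries. Hence $e(y)\ge e_a$ for some $e_a>0$.

Put $r_a=\min\{s,e_a/4\}$. Cover each of the finitely many model simplices by finitely many balls $B(a,r_a/2)$, and let $r_0$ be the least $r_a$ used. ∎

**Proof of Theorem C.** *Localizability.* Given $\rho>0$, apply Lemma 8 with $s=\rho/2$. Fix a smooth $\chi:\mathbb R\to[0,1]$ that vanishes on $(-\infty,1/4]$ and equals $1$ on $[1,\infty)$.

Let $C\subset P$ be convex with diameter at most $1$. For $x\in C$, choose the ball $B(y,r)$ given by the lemma, and put
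$$
U_x=C\cap B(y,r),\qquad b_x=\chi\big(d(y,\cdot)^2/r^2\big).
$$
In a Euclidean cone, the squared distance from the tip has second derivative exactly $2$, because every segment passes through the tip or lies in a flat sector. Hence the $b_x$ are uniformly Lipschitz, and $b_x''\le2M$ on $U_x$ for some $M\geq1$ depending only on $\chi$ and $r_0$.

Take $f=M\,d(o,\cdot)^2$ with $o\in C$. By (1), $f-b_x$ is convex along segments in $U_x$. Thus every class of convex subsets of $P$ is localizable.

*Admissible balls are stable.* Let $\mathcal P_k$ be the class of admissible balls of index at least $k$. It is empty for $k>\dim P$. Assuming that $\mathcal P_{k+1}$ is stable, we verify $(*)$ for $\mathcal P_k$.

Let $X=B(y,r)\subset\mathbb R^j\times Q$ have index $j\ge k$, and let $x,p\in X$ satisfy $d_Q(x,p)\ge s$. The $Q$-components of $[x,p]_{1/3}$ and $[x,p]_{2/3}$ are at least $s/3$ apart. So one of these points, $m=[x,p]_\theta$, is at distance at least $s/6$ from the axis.

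The ball $B(y,2r)$ meets the $j$-skeleton of $P$ only in the axis, and $r\ge s/2$. Therefore $m$ is at distance at least $s/6$ from the entire $j$-skeleton.

Apply Lemma 8 to $m$ with parameter $s/6$. It gives an admissible ball $B(y',r')$ with $r_0\le r'\le s/6$ and $d(m,y')<r'/2$. Its centre is outside the $j$-skeleton, so the ball belongs to $\mathcal P_{k+1}$. By (2), condition $(*)$ holds with $\rho=r_0/2$ and $Y=X\cap B(y',r')$.

Proposition 5 and downward induction show that $\mathcal P_0$ is stable.

*The whole complex.* Apply Proposition 5 to $\{P\}$, with $Z$ a point, $Q=P$ and $\mathcal Y=\mathcal P_0$. Condition $(*)$ follows from (2) and Lemma 8, applied to the midpoint of $[x,p]$. Hence $\{P\}$ is stable.

Every rescaling of $P$ again has finitely many shapes. Lemma 1 and completeness therefore give property (CH). ∎
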